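\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Completeness of the Bethe Ansatz by a Dimension Count]
{Completeness of the Bethe Ansatz on a Discrete Weyl Alcove by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 43A90; Secondary: 33D52, 82B23}
\keywords{spherical functions, Bethe Ansatz, straightening rules, root systems}

\begin{abstract}
We give a short proof of the theorem of van Diejen and Emsiz that the periodic Macdonald spherical functions form a basis of joint eigenfunctions for the integrable discrete Laplacians on a Weyl alcove. Their construction with the double affine Hecke algebra is replaced by two inequalities for the dimension of a space of lattice functions obeying boundary conditions at the walls. As a supplement, we prove the orthogonality and the Gaudin-type norm formula that they conjectured, for all reduced irreducible root systems.
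\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The Bose gas on the circle with repulsive delta interactions was solved by Lieb and Liniger through the coordinate Bethe Ansatz \cite{LL}, and Yang and Yang located the solutions of its Bethe equations at the minima of convex functions \cite{YY}. Gaudin noticed that the method survives when permutations are replaced by a finite or affine Weyl group \cite{G}; the periodic models of this kind were analyzed with Hecke algebras in Ref.~\cite{EOS}. For the affine permutation group, van Diejen introduced a lattice version of the model and diagonalized it by Hall--Littlewood polynomials \cite{D06}.

The lattice model for an arbitrary root system is due to van Diejen and Emsiz \cite{DE}. Their main theorem \cite[Thm.~7.5]{DE} states that the periodic Macdonald spherical functions form a basis of joint eigenfunctions for a commutative algebra of Laplacians acting on the weights in an alcove. Its proof passes through two representations of the double affine Hecke algebra at critical level. It involves a case by case check of the affine braid relations, and an intertwining operator that is inverted with the help of polytopes built from the Bruhat order. A later treatment with Zurri\'an \cite{DEZ}, which also covers the twisted affine root systems not considered here, works with the affine Hecke algebra and again rests on an intertwining operator.

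The aim of this note is to prove the theorem without these tools. We consider the space $\mathcal{B}$ of functions on the whole weight lattice that satisfy one linear recurrence across each wall of the alcove. Such a function is determined by its values in the alcove, and the Bethe wave functions are linearly independent elements of $\mathcal{B}$. This gives
\begin{equation*}
\#\{\text{coweights in the dual alcove}\}\leq\dim\mathcal{B}\leq\#\{\text{weights in the alcove}\}.
\end{equation*}
Passing to the dual root system interchanges the two outer numbers, so equality holds throughout. The consistency of the recurrences, the commutativity of the Laplacians, and the completeness of the Bethe Ansatz all follow from this equality. In the earlier proofs the first two had to be secured beforehand, which is what the Hecke algebra was for.

Several ingredients are known. The recurrences are the straightening rules for Hall--Littlewood polynomials \cite[Ch.~III.2]{M95}, whose affine extension in type $A$ was derived from the Bethe equations by Korff \cite[Lem.~7.5]{K}. Their first two instances appear as boundary conditions in Refs.~\cite{D04,D06} and \cite[Rem.~7.10]{DE}. The two-term Bethe Ansatz computation and the convexity method are those of Refs.~\cite{LL,YY,EOS,D06,DE}. What we add is the use of the recurrences on the entire lattice, together with the dimension count that makes it unnecessary to check their consistency.

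The orthogonality of the eigenbasis was established in Ref.~\cite{DE} only in part, and a formula for its norms was stated there as Conjecture~8.6. In type $A$ the orthogonality goes back to Ref.~\cite{D06}, and van Diejen recently proved the norm formula by Poisson summation \cite{D26}. We borrow his summation step and find that the resulting integrals can be evaluated by inspection for every root system.

Section \ref{sec2} introduces the Bethe wave functions and Section \ref{sec3} proves the diagonalization; these two sections use only standard facts on root systems. Section \ref{sec4} verifies that our eigenfunctions and Laplacians are those of Ref.~\cite{DE}. Section \ref{sec5}, which is not needed for the main theorem, settles the orthogonality and the norms.

\section{Periodic Macdonald Spherical Functions}\label{sec2}
This section fixes the notation, which is close to that of Ref.~\cite{DE}, and locates the Bethe roots. For background on root systems see Ref.~\cite{B}.

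\subsection{Affine Weyl group}
Let $R_0$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$ of dimension $n$. We denote its positive roots by $R_0^+$, its simple roots by $\alpha_1,\ldots,\alpha_n$, and its Weyl group by $W_0$. The root and weight lattices are $Q$ and $P$, and those of the dual root system $R_0^\vee$ are $Q^\vee$ and $P^\vee$. Let $\varphi$ be the highest root, $\vartheta$ the highest short root, and $\rho^\vee$ half the sum of the positive coroots. Recall that $\langle\vartheta,\alpha^\vee\rangle\in\{0,1\}$ for $\alpha\in R_0^+\setminus\{\vartheta\}$. The Coxeter number is $h=\langle\rho^\vee,\varphi\rangle+1=|R_0|/n$, and Schur's lemma and a comparison of traces give
\begin{equation}\label{schur}
\sum_{\alpha\in R_0^+}\langle x,\alpha\rangle\alpha^\vee=hx\qquad(x\in V).
\end{equation}

Fix a positive integer $c$, put $\alpha_0:=-\vartheta$, and set
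\begin{equation*}
a_j(x):=\langle x,\alpha_j^\vee\rangle+c\,\delta_{j,0},\qquad s_jx:=x-a_j(x)\alpha_j\qquad(j=0,\ldots,n).
\end{equation*}
The linear part of $s_j$ is denoted by $s_j'$. The reflections $s_j$ generate the affine Weyl group $W_R=W_0\ltimes cQ$, which has the alcove $A_c:=\{x\in V\mid a_0(x),\ldots,a_n(x)\geq0\}$ as a fundamental domain. The two finite sets to be compared are
\begin{align*}
P_c^+&:=\{\lambda\in P\mid 0\leq\langle\lambda,\alpha^\vee\rangle\leq c,\ \forall\alpha\in R_0^+\}=P\cap A_c,\\
P_c^{\vee,+}&:=\{\mu\in P^\vee\mid 0\leq\langle\mu,\alpha\rangle\leq c,\ \forall\alpha\in R_0^+\}.
\end{align*}
We write $\mathcal{C}(Y)$ for the complex functions on a set $Y$, and identify $\mathcal{C}(P_c^+)$ with the space $\mathcal{C}(P)^{W_R}$ of $W_R$-invariant functions on $P$.

The coupling parameters are numbers $t_\alpha\in(-1,1)$, $\alpha\in R_0$, that are constant on $W_0$-orbits. We abbreviate $t_j:=t_{\alpha_j}$.

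\subsection{Bethe roots}
The function
\begin{equation*}
u_\alpha(x):=\int_0^x\frac{(1-t_\alpha^2)\,\mathrm{d}y}{1-2t_\alpha\cos y+t_\alpha^2}
\end{equation*}
is odd and increasing, with $u_\alpha(x+2\pi)=u_\alpha(x)+2\pi$ and $e^{iu_\alpha(x)}=(e^{ix}-t_\alpha)/(1-t_\alpha e^{ix})$. The map
\begin{equation*}
\Theta(\xi):=c\xi+\sum_{\alpha\in R_0^+}u_\alpha(\langle\xi,\alpha\rangle)\alpha^\vee
\end{equation*}
is the gradient of a function $\mathcal{V}$ on $V$ whose Hessian $\mathcal{H}(\xi)$ is bounded below by $c$ times the identity. Hence $\Theta$ is a diffeomorphism of $V$ and
\begin{equation}\label{monotone}
\langle\Theta(\xi)-\Theta(\tilde\xi),\xi-\tilde\xi\rangle>0\qquad(\xi\neq\tilde\xi).
\end{equation}
For $\mu\in P^\vee$ the \emph{Bethe root} $\xi_\mu$ is the minimum of $\mathcal{V}(\xi)-2\pi\langle\rho^\vee+\mu,\xi\rangle$, that is,
\begin{equation*}
\Theta(\xi_\mu)=2\pi(\rho^\vee+\mu).
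\end{equation*}
Since $u_\alpha$ is odd and quasi-periodic, Eq.~\eqref{schur} shows that (cf.\ \cite[Rem.~7.8]{DE})
\begin{equation}\label{equivariance}
\Theta(v\xi+2\pi\eta)=v\Theta(\xi)+2\pi(c+h)\eta\qquad(v\in W_0,\ \eta\in Q^\vee).
\end{equation}

\begin{lemma}\label{roots:lem}
The point $\xi_\mu$ lies in the open alcove
$\mathcal{A}:=\{\xi\in V\mid 0<\langle\xi,\beta\rangle<2\pi,\ \forall\beta\in R_0^+\}$ of $W_0\ltimes2\pi Q^\vee$ if and only if $\mu\in P_c^{\vee,+}$.
\end{lemma}

\begin{proof}
Let $\tilde\xi$ be the mirror image of $\xi$ in the hyperplane $\langle\cdot,\beta\rangle=2\pi k$, where $\beta\in R_0^+$ and $k\in\mathbb{Z}$. By Eq.~\eqref{equivariance},
\begin{equation*}
\xi-\tilde\xi=\bigl(\langle\xi,\beta\rangle-2\pi k\bigr)\beta^\vee,\qquad
\Theta(\xi)-\Theta(\tilde\xi)=\bigl(\langle\Theta(\xi),\beta\rangle-2\pi k(c+h)\bigr)\beta^\vee.
\end{equation*}
By Eq.~\eqref{monotone} the two coefficients have the same sign or are both zero. Taking $k=0,1$, we see that $\xi_\mu\in\mathcal{A}$ exactly when $0<\langle\rho^\vee+\mu,\beta\rangle<c+h$ for all $\beta\in R_0^+$. This says that $\mu$ is dominant and $\langle\mu,\varphi\rangle\leq c$.
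\end{proof}

\subsection{Bethe wave functions}
Call $\xi\in V$ \emph{regular} if $\langle\xi,\alpha\rangle\notin2\pi\mathbb{Z}$ for all $\alpha\in R_0$. For such $\xi$, define $\phi_\xi\in\mathcal{C}(P)$ by
\begin{equation}\label{phi}
\phi_\xi(\lambda):=\sum_{v\in W_0}C(v\xi)e^{i\langle v\xi,\lambda\rangle},\qquad
C(\xi):=\prod_{\alpha\in R_0^+}\frac{1-t_\alpha e^{-i\langle\xi,\alpha\rangle}}{1-e^{-i\langle\xi,\alpha\rangle}}\neq0.
\end{equation}
For $\mu\in P_c^{\vee,+}$, the \emph{periodic Macdonald spherical function} $\Phi_{\xi_\mu}\in\mathcal{C}(P_c^+)$ is the restriction of $\phi_{\xi_\mu}$ to $P_c^+$.

We will use two identities for the factors
\begin{equation*}
S_\alpha(\xi):=\frac{1-t_\alpha e^{i\langle\xi,\alpha\rangle}}{t_\alpha-e^{i\langle\xi,\alpha\rangle}}=-e^{-iu_\alpha(\langle\xi,\alpha\rangle)}=S_{-\alpha}(\xi)^{-1},
\end{equation*}
namely
\begin{subequations}
\begin{align}
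\frac{C(v^{-1}\xi)}{C(\xi)}&=\prod_{\alpha\in R_0^+,\ v^{-1}\alpha\notin R_0^+}S_\alpha(\xi)&&(v\in W_0),\label{Cratio}\\
e^{i\langle\Theta(\xi),\nu\rangle}&=e^{ic\langle\xi,\nu\rangle}\prod_{\alpha\in R_0^+}S_\alpha(\xi)^{-\langle\nu,\alpha^\vee\rangle}&&(\nu\in Q).\label{expTheta}
\end{align}
\end{subequations}
The first follows by canceling common factors. The second follows from the definition of $\Theta$, the signs dropping out because $\langle\nu,2\rho^\vee\rangle$ is even.

\section{Diagonalization}\label{sec3}
In this section the Laplacians are realized as difference operators with constant coefficients subject to boundary conditions, and are then diagonalized.

\subsection{Boundary conditions}
Let $\mathcal{B}$ be the space of all $F\in\mathcal{C}(P)$ such that
\begin{equation}\label{bc}
F(\lambda)=t_jF(\lambda+m\alpha_j)+(t_j-1)\sum_{0<k<m}F(\lambda+k\alpha_j)
\end{equation}
whenever $j\in\{0,\ldots,n\}$, $\lambda\in P$ and $m:=-a_j(\lambda)>0$. Note that $\lambda+m\alpha_j=s_j\lambda$.

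For an element $p=\sum_\nu p_\nu X^\nu$ of the group algebra $\mathbb{C}[X]$ of $P$, put
\begin{equation*}
(p(D)F)(\lambda):=\sum_\nu p_\nu F(\lambda-\nu),\qquad p(e^{-i\xi}):=\sum_\nu p_\nu e^{-i\langle\xi,\nu\rangle}.
\end{equation*}

\begin{theorem}\label{main:thm}
\emph{(i)} Every $f\in\mathcal{C}(P_c^+)$ has a unique extension $F\in\mathcal{B}$. Each $p\in\mathbb{C}[X]^{W_0}$ therefore defines a Laplacian on $\mathcal{C}(P_c^+)$ by
\begin{equation}\label{Lp}
L_pf:=(p(D)F)|_{P_c^+}.
\end{equation}
\emph{(ii)} The functions $\Phi_{\xi_\mu}$, $\mu\in P_c^{\vee,+}$, form a basis of $\mathcal{C}(P_c^+)$, and
\begin{equation*}
L_p\Phi_{\xi_\mu}=p(e^{-i\xi_\mu})\Phi_{\xi_\mu}\qquad(p\in\mathbb{C}[X]^{W_0},\ \mu\in P_c^{\vee,+}).
\end{equation*}
In particular, the operators $L_p$ commute.
\end{theorem}

The proof rests on two lemmas, which bound $\dim\mathcal{B}$ from above and from below.

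\begin{lemma}\label{unique:lem}
A function $F\in\mathcal{B}$ that vanishes on $P_c^+$ is zero.
\end{lemma}

\begin{proof}
Otherwise, fix an interior point $x$ of $A_c$ and choose $\lambda$ with $F(\lambda)\neq0$ as close to $x$ as possible. Since $\lambda\notin A_c$, we have $m=-a_j(\lambda)>0$ for some $j$. The wall $a_j=0$ separates $\lambda$ from $x$, so $s_j\lambda$ is strictly closer to $x$ than $\lambda$ is. By convexity, so are all $\lambda+k\alpha_j$ with $0<k\leq m$. Eq.~\eqref{bc} now gives $F(\lambda)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{bethe:lem}
For $\mu\in P_c^{\vee,+}$, the function $\phi_{\xi_\mu}$ belongs to $\mathcal{B}$.
\end{lemma}

\begin{proof}
Fix $j$. We claim that for $\xi\in W_0\xi_\mu$ and $\lambda\in P$,
\begin{equation}\label{pair}
C(s_j'\xi)e^{i\langle s_j'\xi,\lambda\rangle}=S_{\alpha_j}(\xi)\,C(\xi)e^{i\langle\xi,s_j\lambda\rangle}.
\end{equation}
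For $j>0$ this is Eq.~\eqref{Cratio}. For $j=0$, the positive roots made negative by $s_0'$ are those with $\langle\vartheta,\alpha^\vee\rangle>0$, and this pairing equals $1$ except at $\alpha=\vartheta$. Moreover $\Theta(\xi)\in2\pi P^\vee$, so the left-hand side of Eq.~\eqref{expTheta} equals $1$. Hence
\begin{equation*}
\frac{C(s_0'\xi)}{C(\xi)}=S_\vartheta(\xi)^{-1}\prod_{\alpha\in R_0^+}S_\alpha(\xi)^{\langle\vartheta,\alpha^\vee\rangle}=S_{\alpha_0}(\xi)e^{ic\langle\xi,\vartheta\rangle},
\end{equation*}
which is Eq.~\eqref{pair} because $s_0\lambda=s_0'\lambda+c\vartheta$.

Pairing the terms $v$ and $s_j'v$ in Eq.~\eqref{phi} thus exhibits $\phi_{\xi_\mu}$ as a linear combination of functions
\begin{equation*}
G(\lambda)=(t_j-z)e^{i\langle\xi,\lambda\rangle}+(1-t_jz)e^{i\langle\xi,s_j\lambda\rangle},\qquad z:=e^{i\langle\xi,\alpha_j\rangle}.
\end{equation*}
If $m=-a_j(\lambda)>0$, then $G(\lambda+k\alpha_j)=e^{i\langle\xi,\lambda\rangle}g_k$ with $g_k=(t_j-z)z^k+(1-t_jz)z^{m-k}$. We have
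\begin{gather*}
g_0-t_jg_m=(t_j^2-1)(z-z^m),\\
\sum_{0<k<m}g_k=(1+t_j)(1-z)\sum_{0<k<m}z^k=(1+t_j)(z-z^m).
\end{gather*}
So $G$ satisfies Eq.~\eqref{bc} for this $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}
By Lemma \ref{roots:lem}, the $\xi_\mu$ with $\mu\in P_c^{\vee,+}$ are distinct points of an open alcove of $W_0\ltimes2\pi Q^\vee$. The points $v\xi_\mu$, $v\in W_0$, are therefore all distinct modulo $2\pi Q^\vee$, so the plane waves $e^{i\langle v\xi_\mu,\cdot\rangle}$ are distinct characters of $P$. It follows that the $\phi_{\xi_\mu}$ are linearly independent in $\mathcal{C}(P)$. Lemmas \ref{bethe:lem} and \ref{unique:lem} now yield
\begin{equation*}
|P_c^{\vee,+}|\leq\dim\mathcal{B}\leq|P_c^+|.
\end{equation*}
The same inequalities for the root system $R_0^\vee$ give $|P_c^+|\leq|P_c^{\vee,+}|$, so all three numbers are equal. Hence the $\phi_{\xi_\mu}$ form a basis of $\mathcal{B}$ and the restriction $\mathcal{B}\to\mathcal{C}(P_c^+)$ is bijective. Finally, for $W_0$-invariant $p$ the operator $p(D)$ multiplies each plane wave in $\phi_{\xi_\mu}$ by $p(e^{-i\xi_\mu})$. \qed

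\begin{remark}
By the proof of Lemma \ref{unique:lem}, finitely many applications of Eq.~\eqref{bc} express any value $F(\lambda-\nu)$ through the values of $f$. So $L_p$ can be computed without reference to the Bethe roots. Part (i) of the theorem says that the outcome does not depend on the order in which the walls are used.
\end{remark}

\section{Comparison with the Hecke-Algebraic Definitions}\label{sec4}
We now check that Theorem \ref{main:thm} is the theorem of Ref.~\cite{DE}. There $c\geq2$ and $t_\alpha=\tau_{\alpha^\vee}^2\neq0$, which we assume throughout this section. We write $\tau_j:=\tau_{\alpha_j^\vee}$, and $\tau_w:=\tau_{j_1}\cdots\tau_{j_\ell}$ for a reduced expression $w=s_{j_1}\cdots s_{j_\ell}$. For $\lambda\in P$, let $w_\lambda\in W_R$ be the shortest element with $\lambda_+:=w_\lambda\lambda\in A_c$. The group $W_R$ acts on functions by $(wF)(\lambda)=F(w^{-1}\lambda)$.

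\subsection{Eigenfunctions}
The integral-reflection operators of Ref.~\cite{DE} are $I_j=\tau_js_j+(\tau_j-\tau_j^{-1})J_j$, where
\begin{equation*}
(J_jF)(\lambda)=-(J_jF)(s_j\lambda)=\sum_{0\leq k<m}F(\lambda+k\alpha_j)\qquad\text{if}\ m=-a_j(\lambda)\geq0.
\end{equation*}
With $I_w=I_{j_1}\cdots I_{j_\ell}$, the intertwining operator is $(\mathcal{J}F)(\lambda)=\tau_{w_\lambda}^{-1}(I_{w_\lambda}F)(\lambda_+)$, and the spherical function is defined as the image under $\mathcal{J}$ of $\sum_{v\in W_0}\tau_vI_ve^{i\langle\xi,\cdot\rangle}$. For regular $\xi$ this sum equals $\phi_\xi$. That is Macdonald's classical formula for the spherical function \cite[(4.1.2)]{M71}, which involves only the finite Weyl group; see \cite[Prop.~5.9]{DEu} for the present form.

The function $I_jF-\tau_jF$ is odd under $s_j$. At a weight with $m=-a_j(\lambda)>0$ it vanishes if and only if
\begin{equation}\label{bc2}
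\tau_jF(\lambda)=\tau_jF(\lambda+m\alpha_j)+(\tau_j-\tau_j^{-1})\sum_{0\leq k<m}F(\lambda+k\alpha_j),
\end{equation}
and this is Eq.~\eqref{bc}. Thus $F\in\mathcal{B}$ satisfies $I_jF=\tau_jF$ for all $j$, whence $(\mathcal{J}F)(\lambda)=F(\lambda_+)$. In particular, $\mathcal{J}\phi_{\xi_\mu}$ is $W_R$-invariant and equals our $\Phi_{\xi_\mu}$.

\subsection{Laplacians}
It also follows that $L_p\mathcal{J}=\mathcal{J}p(D)$ on $\mathcal{B}$. This completes the comparison if the Laplacians are defined by conjugation with $\mathcal{J}$.

In Ref.~\cite{DE} they are instead defined as the images $p(\hat X)$ of $p\in\mathbb{C}[X]^{W_0}$ under a representation of the double affine Hecke algebra on $\mathcal{C}(P)$. The existence of that representation is presupposed by the wording of their theorem; we do not reprove it, and it played no role above. Its generators include $\hat T_j=\tau_j+\chi_j(s_j-1)$, with $\chi_j(\lambda)=\tau_j^{\operatorname{sign}a_j(\lambda)}$, and operators $\hat X^\eta$, $\eta\in P$, such that:
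\begin{itemize}
\item[(a)] $\hat X^0=1$ and $\hat X^\eta\hat X^{\tilde\eta}=\hat X^{\eta+\tilde\eta}$;
\item[(b)] $\hat T_j\hat X^\eta=\hat X^{s_j'\eta}\hat T_j+(\tau_j-\tau_j^{-1})(\hat X^\eta-\hat X^{s_j'\eta})/(1-\hat X^{-\alpha_j})$ for $0\leq j\leq n$, the quotient being read as a Laurent polynomial;
\item[(c)] $(\hat X^\nu g)(\lambda)=g(\lambda-\nu)$ for all $g\in\mathcal{C}(P)$, if $\lambda,\lambda-\nu\in P_c^+$ and $\nu$ is a short root or a minuscule weight.
\end{itemize}
Here (a) and (b) are defining relations of the algebra. Property (c) is read off from the formula defining $\hat X^\nu$ in \cite[Sec.~3.3]{DE}: when $w_\lambda=w_{\lambda-\nu}=1$, its sums are empty and its two remaining coefficients are $1$ and $0$.

\begin{proposition}\label{compare:prp}
For any operators $\hat X^\eta$ satisfying \emph{(a)--(c)} and any $p\in\mathbb{C}[X]^{W_0}$, the operator $p(\hat X)$ preserves $\mathcal{C}(P)^{W_R}\cong\mathcal{C}(P_c^+)$ and acts there as $L_p$ \eqref{Lp}.
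\end{proposition}

\begin{proof}
By (b), $p(\hat X)$ commutes with each $\hat T_j$. Since $\hat T_jf=\tau_jf$ is equivalent to $s_jf=f$, it preserves $\mathcal{C}(P)^{W_R}$.

Next we show, by induction on $\|\kappa\|$, that
\begin{equation}\label{walk}
g(\kappa)=(\hat X^{-\kappa}g)(0)\qquad(g\in\mathcal{C}(P),\ \kappa\in P_c^+).
\end{equation}
By (a) and (c), it suffices to find for $\kappa\neq0$ a short root or minuscule weight $\nu$ such that $\kappa-\nu$ lies in $P_c^+$ and is shorter than $\kappa$. If $\kappa$ is minuscule, take $\nu=\kappa$. Otherwise $\langle\kappa,\vartheta^\vee\rangle\geq2$, and we take a short root $\nu$ of minimal height with $\langle\kappa,\nu^\vee\rangle\geq2$. Then $\|\kappa-\nu\|<\|\kappa\|$, and $a_0(\kappa-\nu)\geq0$ because $\nu$ is positive. Suppose that $a_j(\kappa-\nu)<0$ for some $j>0$. Then $\nu\neq\alpha_j$, so $\langle\nu,\alpha_j^\vee\rangle=1$ and $\langle\kappa,\alpha_j^\vee\rangle=0$, and $s_j\nu$ contradicts the minimality of $\nu$. This proves Eq.~\eqref{walk}.

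Given $f\in\mathcal{C}(P)^{W_R}$, put $F(\lambda):=(\hat X^{-\lambda}f)(0)$ for $\lambda\in P$. By Eq.~\eqref{walk},
\begin{equation*}
(\hat X^\eta f)(\kappa)=F(\kappa-\eta)\qquad(\kappa\in P_c^+,\ \eta\in P).
\end{equation*}
So $f=F$ and $p(\hat X)f=p(D)F$ on $P_c^+$, and it remains to see that $F\in\mathcal{B}$. For each $j$ there is a $\kappa\in P_c^+$ with $a_j(\kappa)=0$. Indeed, $\kappa=0$ will do for $j>0$. For $j=0$ we use that $c\geq2$ and that the coefficients of $\vartheta^\vee$ on the simple coroots include either $1$ or both $2$ and $3$ \cite[Planches]{B}. Now let $a_j(\lambda)=-m<0$. Apply (b) with $\eta=\kappa-\lambda$ to $f$ and evaluate at $\kappa$. Since $\hat T_jf=\tau_jf$, and $(\hat T_jg)(\kappa)=\tau_jg(\kappa)$ for every $g$, the result is Eq.~\eqref{bc2}.
\end{proof}

Theorem \ref{main:thm} thus yields \cite[Thm.~7.5]{DE} in full.

\begin{remark}
The explicit Laplacians of Ref.~\cite{DE} also follow directly from Eq.~\eqref{bc}, without Proposition \ref{compare:prp}. Let $\omega$ be minuscule or equal to $\vartheta$, and let $p=\sum_{\nu\in W_0\omega}X^\nu$. For $\lambda\in P_c^+$, put $c_{\lambda,\nu}:=\prod_jt_j^{k_j}$ if $\nu=\sum_jk_j\alpha_j$ is a positive root of the root system with basis $\{\alpha_j\mid a_j(\lambda)=0\}$, and $c_{\lambda,\nu}:=0$ otherwise. Then $(L_pf)(\lambda)$ is the sum over $\nu\in W_0\omega$ of
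\begin{equation*}
F(\lambda-\nu)=\tau^2_{w_{\lambda-\nu}}f((\lambda-\nu)_+)+(1-t_0^{-1})c_{\lambda,\nu}f(\lambda),
\end{equation*}
in agreement with \cite[Thm.~6.1]{DE}. The formula is clear if $\lambda-\nu\in P_c^+$. Otherwise pick $j$ with $a_j(\lambda-\nu)<0$ and use induction on the length of $w_{\lambda-\nu}$. As in \cite[App.~A]{DE} there are three cases, and $t_j=t_0$ in the last two.
\begin{itemize}
\item If $a_j(\lambda)=0$ and $\langle\nu,\alpha_j^\vee\rangle=1$, then $F(\lambda-\nu)=t_jF(\lambda-s_j'\nu)$ and $c_{\lambda,\nu}=t_jc_{\lambda,s_j'\nu}$.
\item If $a_j(\lambda)=0$ and $\nu=\alpha_j$, then $F(\lambda-\nu)=t_jF(\lambda+\nu)+(t_j-1)f(\lambda)$, with $c_{\lambda,\nu}=t_j$ and $c_{\lambda,-\nu}=0$.
\item If $a_j(\lambda)=1$ and $\nu=\alpha_j$, then $F(\lambda-\nu)=t_jf(\lambda)$, and $c_{\lambda,\nu}=0$ because $\langle\lambda,\nu^\vee\rangle\notin c\mathbb{Z}$.
\end{itemize}
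\end{remark}

\section{Orthogonality and Normalization}\label{sec5}
We return to arbitrary $c\geq1$ and $t_\alpha\in(-1,1)$, and show that the eigenbasis is orthogonal with the norms predicted in \cite[Conj.~8.6]{DE}.

\subsection{Gaudin-type formula}
For $w\in W_R$, written as $wx=vx+c\nu$ with $v\in W_0$ and $\nu\in Q$, and for $\alpha\in R_0^+$, put
\begin{equation*}
k_\alpha(w):=\begin{cases}\langle\nu,\alpha^\vee\rangle&\text{if}\ v^{-1}\alpha\in R_0^+,\\ \langle\nu,\alpha^\vee\rangle-1&\text{otherwise.}\end{cases}
\end{equation*}
Then
\begin{equation}\label{slab}
c\,k_\alpha(w)\leq\langle wx,\alpha^\vee\rangle\leq c\,(k_\alpha(w)+1)\qquad(x\in A_c).
\end{equation}
Thus $|k_\alpha(w)|$ counts the reflection hyperplanes perpendicular to $\alpha$ that separate $A_c$ from $wA_c$, and $t_w:=\prod_{\alpha\in R_0^+}t_\alpha^{|k_\alpha(w)|}$ is the quantity $\tau_w^2$ of Section \ref{sec4}. Let $W_{R,\lambda}(t)$ be the sum of $t_w$ over the stabilizer of $\lambda$ in $W_R$.

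\begin{theorem}\label{norm:thm}
One has $W_{R,\lambda}(t)>0$ for $\lambda\in P_c^+$, and for $\mu,\tilde\mu\in P_c^{\vee,+}$
\begin{equation*}
\sum_{\lambda\in P_c^+}\frac{\Phi_{\xi_\mu}(\lambda)\overline{\Phi_{\xi_{\tilde\mu}}(\lambda)}}{W_{R,\lambda}(t)}=\delta_{\mu,\tilde\mu}\,|P/Q|\,|C(\xi_\mu)|^2\det\mathcal{H}(\xi_\mu).
\end{equation*}
\end{theorem}

\subsection{Proof of Theorem \ref{norm:thm}}
The matrix $[\Phi_{\xi_\mu}(\lambda)]$ is square and invertible by Theorem \ref{main:thm}. Both assertions therefore follow from the dual relations
\begin{equation}\label{dual}
\sum_{\mu\in P_c^{\vee,+}}\frac{\Phi_{\xi_\mu}(\lambda)\overline{\Phi_{\xi_\mu}(\kappa)}}{|C(\xi_\mu)|^2\det\mathcal{H}(\xi_\mu)}=\delta_{\lambda,\kappa}\,|P/Q|\,W_{R,\lambda}(t)\qquad(\lambda,\kappa\in P_c^+).
\end{equation}

We first turn the left-hand side into a sum of integrals, as was done for type $A$ in Ref.~\cite{D26}. On the torus $\mathbb{T}=V/2\pi Q^\vee$, with normalized Haar measure $\mathrm{d}\xi$, consider
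\begin{equation*}
g(\xi):=\frac{\phi_\xi(\lambda)e^{-i\langle\xi,\kappa\rangle}}{C(\xi)}=\sum_{v\in W_0}\frac{C(v^{-1}\xi)}{C(\xi)}e^{i\langle\xi,v\lambda-\kappa\rangle}.
\end{equation*}
As a function of $\xi$, $\phi_\xi(\lambda)$ is an alternating trigonometric polynomial divided by the Weyl denominator, and hence is itself a trigonometric polynomial. The function $1/C$ is smooth and vanishes at the nonregular points, so the same is true of $g$.

By Eq.~\eqref{equivariance}, $\Theta$ induces a finite covering $\mathbb{T}\to V/2\pi P^\vee$. The sum of $g/\det\mathcal{H}$ over the fibers is a smooth function on $V/2\pi P^\vee$, whose value at $0$ is the sum of its Fourier coefficients. After a change of variables this reads
\begin{equation}\label{poisson}
\sum_{\xi\in\mathbb{T},\ \Theta(\xi)\in2\pi P^\vee}\frac{g(\xi)}{\det\mathcal{H}(\xi)}=|P/Q|\sum_{\nu\in Q}\int_{\mathbb{T}}g(\xi)e^{i\langle\Theta(\xi),\nu\rangle}\,\mathrm{d}\xi,
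\end{equation}
where $|P/Q|=|P^\vee/Q^\vee|$ is the ratio of the volumes of the two tori. By Lemma \ref{roots:lem}, the regular points on the left are the $v\xi_\mu$ with $v\in W_0$ and $\mu\in P_c^{\vee,+}$, each occurring once. Since $\phi_\xi(\lambda)$, $|C(\xi)|$ and $\det\mathcal{H}(\xi)$ are $W_0$-invariant in $\xi$, summation over $v$ shows that the left-hand sides of Eqs.~\eqref{poisson} and \eqref{dual} agree. By Eqs.~\eqref{Cratio} and \eqref{expTheta}, the right-hand side of Eq.~\eqref{poisson} equals
\begin{equation}\label{affinesum}
|P/Q|\sum_{w\in W_R}\int_{\mathbb{T}}e^{i\langle\xi,w\lambda-\kappa\rangle}\prod_{\alpha\in R_0^+}S_\alpha(\xi)^{-k_\alpha(w)}\,\mathrm{d}\xi.
\end{equation}

We evaluate these integrals by an affine variant of the constant term argument familiar from the orthogonality of Hall--Littlewood polynomials on the torus. Fix $w$ and write $k_\alpha=k_\alpha(w)$ and $d=w\lambda-\kappa$. With $z=e^{i\langle\xi,\alpha\rangle}$ we have $S_\alpha^{\mp1}=(t_\alpha-z^{\pm1})/(1-t_\alpha z^{\pm1})$. Hence for $k_\alpha\neq0$ the factor $S_\alpha^{-k_\alpha}$ is an absolutely convergent power series in $z^{\operatorname{sign}k_\alpha}$ with constant term $t_\alpha^{|k_\alpha|}$. The integrand is thus a series of exponentials $e^{i\langle\xi,d+\gamma\rangle}$, where $\gamma$ is a nonnegative combination of the vectors $k_\alpha\alpha$. By Eq.~\eqref{slab},
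\begin{equation*}
\langle wx-y,k_\alpha\alpha\rangle\geq0\qquad(x,y\in A_c),
\end{equation*}
and the inequality is strict if $k_\alpha\neq0$ and $x,y$ are interior points.

If $d\neq0$, the choice $x=\lambda$, $y=\kappa$ gives $\langle d,d+\gamma\rangle>0$. So $d+\gamma\neq0$ and the integral vanishes. If $d=0$, then $\lambda=\kappa$ and $w$ fixes $\lambda$, because $A_c$ is a fundamental domain. In this case the strict inequality shows that $\gamma=0$ arises only from the product of the constant terms, so the integral equals $t_w$. The expression \eqref{affinesum} is therefore $\delta_{\lambda,\kappa}|P/Q|W_{R,\lambda}(t)$, which proves Eq.~\eqref{dual}. \qed

\end{document}
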